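\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{que}[thm]{Question}
\theoremstyle{definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\sd}{\operatorname{sd}}
\newcommand{\rk}{\operatorname{rk}}

\title{Neighbourly permutohedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A polytopal proof of coherence depends only on the faces of dimension at most two, so one may ask how many dimensions these faces require. We realise the $n$-dimensional permutohedron so that, for every $k$ with $2k+2\leq n$, its projection to the first $2k+2$ coordinates preserves the $k$-skeleton. This dimension is optimal. The same holds for permutohedra of type $B$ and for all iterated omnitruncations of both families. Conversely, every polytope having the 2-skeleton of a simple polytope is a projection of a realisation of that polytope. It follows that the 2-skeleta of associahedra and permutoassociahedra require a dimension linear in the number of letters, while six dimensions suffice for all permutohedra.

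\vspace{.3cm}

\noindent{\small{\it Keywords$\,$}: permutohedra, associahedra, coherence, simple polytopes, neighbourly polytopes, projections}
\end{abstract}

\maketitle

\section{Introduction}

The polytopes used in coherence theorems have objects for vertices, generating arrows for edges and commutative diagrams for 2-faces. Permutohedra play this role for commutativity, and associahedra for associativity. For the two laws together there are the permutoassociahedra $KP_{n+1}$ of Kapranov, \cite{K93}, realised by Reiner and Ziegler, \cite{RZ94}, and the simple permutoassociahedra $\mathbf{PA}_n$ of Barali\'c, Ivanovi\'c and Petri\'c, \cite{BIP}. In each family the dimension grows with the number of letters.

It is observed in \cite{BIP} that a \emph{simple} polytope with a prescribed graph is combinatorially unique, by the theorem of Blind and Mani-Levitska, \cite{BM87} (see also Kalai, \cite{K88}). This paper is about the other polytopes with the same graph or the same $k$-skeleton. We ask where they come from and how small their dimension can be.

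For simplices, cyclic polytopes show that dimension $2k+2$ suffices. For cubes this was proved by Joswig and Ziegler, \cite{JZ00}. For products of even polygons it is due to Ziegler, \cite{Z04}, and Sanyal and Ziegler, \cite{SZ10}, and further products were treated by Matschke, Pfeifle and Pilaud, \cite{MPP11}. These constructions depend on a product decomposition, which permutohedra lack. In the other direction, R\"orig and Sanyal, \cite{RS12}, and the authors of \cite{MPP11} obtained topological lower bounds, valid for polytopes that arise by projection. A survey of related questions is given in \cite{B17}.

Our main result is Theorem~\ref{main}. For a class of simple polytopes that we describe by \emph{graded towers}, it gives one realisation whose projection to $2k+2$ coordinates preserves the $k$-skeleton, simultaneously for all $k$. The class contains the cubes, the products of even polygons, the permutohedra of types $A$ and $B$, and all their iterated omnitruncations. For instance, for every $n\geq4$ the Cayley graph of $S_{n+1}$ with respect to the adjacent transpositions is the graph of a 4-polytope.

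Theorem~\ref{lift} is a general converse: a polytope with the 2-skeleton of a simple polytope is \emph{always} a projection of a realisation of it. For $k\geq2$, lower bounds for projections therefore hold for all polytopes. In particular, a polytope with the 2-skeleton of $\mathbf{PA}_n$, of $KP_{n+1}$, or of the associahedron on $n+1$ letters has dimension greater than $n/3$. For associahedra we also obtain the upper bound $3n/4+4$. We do not determine the exact constant, and our lower bound does not cover polytopes that share only the graph.

The tilting of facets used below goes back to the deformed cubes of Klee, Minty and Goldfarb (see Amenta and Ziegler, \cite{AZ99}), and the parity argument is modelled on Gale's evenness condition. The new point is that evenness can be propagated through a long sequence of truncations.

All polytopes are convex. The $k$-\emph{skeleton} is the poset of non-empty faces of dimension at most $k$, and a \emph{realisation} of a polytope is a polytope combinatorially equivalent to it. We write $\subset$ for proper inclusion.

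\section{Varying the dimension by projections}\label{projections}

In this section we compare polytopes that share a skeleton with polytopes related by a projection. Only Lemma~\ref{keep} is needed for the proof of the main theorem.

\begin{dfn}
An affine map $\pi$ \emph{keeps} a face $F$ of a polytope $P$ when, for some affine function $g$, the maximum of $g\circ\pi$ on $P$ is attained exactly on $F$.
\end{dfn}

Equivalently, $\pi(F)$ is a face of $\pi(P)$ whose preimage in $P$ is $F$.

\begin{lem}\label{keep}
If $\pi$ keeps all faces of $P$ of dimension at most $k$, then it induces an isomorphism between the $k$-skeleta of $P$ and $\pi(P)$. Moreover, every $(k+1)$-face of $\pi(P)$ is the image of a $(k+1)$-face of $P$.
\end{lem}

\begin{proof}
The map $F\mapsto\pi(F)$ is an order embedding on the $k$-skeleton. By considering a maximal chain of faces of $F$, we see that $\dim\pi(F)=\dim F$.

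Let $G$ be a $j$-face of $\pi(P)$ with $j\leq k+1$, and suppose that its preimage $F$ has dimension greater than $j$. If $j\leq k$, then a proper $j$-face of $F$ is mapped onto $G$, and so is not kept. If $j=k+1$, then a $(k-1)$-face of $F$ (the empty one for $k=0$) lies in three $k$-faces of $F$. Their images are three facets of $G$ through one ridge. Both conclusions are impossible.
\end{proof}

We say that $Q$ \emph{contains the 2-skeleton} of $P$ when an isomorphism is given from that skeleton onto a downward closed set of non-empty faces of $Q$.

\begin{thm}\label{lift}
Let $P$ be a simple $d$-polytope and let $Q$ be a polytope that contains its 2-skeleton. Then there are a realisation $P'$ of $P$ and an affine map $\pi$ sending every vertex of $P'$ to the corresponding vertex of $Q$. In particular, if $P$ and $Q$ have the same 2-skeleton, then $Q=\pi(P')$.
\end{thm}

The first step of the proof is a form of the consistency of nets with planar faces (cf.\ \cite[Chapter~2]{BS08}). The second is Newman's lemma, and gives a fact known from \cite{JKK02}.

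\begin{proof}
We may assume that $d\geq2$. For a vertex $v$ of $P$, let $q(v)$ be the corresponding vertex of $Q$, and let $N[v]$ consist of $v$ and its $d$ neighbours. A real function on the vertices of $P$ is \emph{flat} when on every 2-face it is an affine function of $q$.

\vspace{1ex}

(1) \emph{Every function on $N[v]$ has a unique flat extension.}

For an edge $vw$, define $T_{vw}:\R^{N[v]}\to\R^{N[w]}$ as follows. The values at $v$ and $w$ are retained. Any other $x\in N[w]$ lies with $v$ and $w$ in a unique 2-face. The values at $v$ and at its two neighbours in this face determine an affine function of $q$ on the face, and we evaluate it at $x$. Clearly $T_{wv}=T_{vw}^{-1}$. Flat functions correspond exactly to families of functions on the sets $N[v]$ that are compatible with all these maps. The 2-skeleton of $P$ is simply connected, so it suffices to show that the composite of the maps around a 2-face $G$, starting at $v\in G$, is the identity.

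Let $H$ be $G$ or a 3-face containing $G$. Along an edge of $H$, the new values on $H$ depend only on the old values on $H$. The points of $q(N[v]\cap H)$ are affinely independent. This is clear for $H=G$, and for a 3-face a dependence would give two distinct 2-faces of $Q$ with the same affine hull. Hence any values on $N[v]\cap H$ come from one affine function on the space of $Q$, and such values return unchanged after passing around $G$. Every element of $N[v]$ belongs to some $H$, which proves~(1).

Choose a basis $1,p_1,\ldots,p_d$ of the space of flat functions and put $p=(p_1,\ldots,p_d)$. The flat functions are then the affine functions of $p$. The coordinates of $q$ are flat, so $q=\pi\circ p$ for an affine map $\pi$.

\vspace{1ex}

(2) Call a flat function \emph{generic} when it is constant on no edge. By (1), the generic functions are dense. \emph{A generic function $g$ has only one local minimum on the graph of $P$.}

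Two descending edges from a vertex $v$ lie in a 2-face, where $g$ is an affine function on a convex polygon. Both continue to descending paths that reach the lowest vertex of this polygon. By induction on $g(v)$, all maximal descending paths from $v$ have the same end. Adjacent vertices therefore lead to the same end, and the graph is connected.

\vspace{1ex}

(3) \emph{For every facet $F$ of $P$ there is a flat function $g_F$ that vanishes on $F$ and is positive at all other vertices.}

For $v\in F$, let $v^*$ be its neighbour outside $F$. Fix one such $v$, and let $g_F$ be $1$ at $v^*$ and $0$ on the rest of $N[v]$. If $vw$ is an edge of $F$, then $g_F$ vanishes on $N[w]\cap F$. It is positive at $w^*$, by convexity of the polygon through $v^*,v,w,w^*$. The graph of $F$ is connected, so these assertions hold for all $w\in F$.

Take a generic $h$ with a local minimum at $v$. For small $\varepsilon>0$, the function $g_F+\varepsilon h$ is generic and has a local minimum at $v$, which is global by (2). Letting $\varepsilon$ tend to zero gives $g_F\geq0$. Suppose that $g_F(x)=0$ for a vertex $x\notin F$, and take instead a generic $h$ with a local minimum at $x$. For small $\varepsilon$, the function $g_F+\varepsilon h$ has local minima both at $x$ and at a vertex minimising $h$ on $F$. This contradicts~(2).

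\vspace{1ex}

Regard each $g_F$ as an affine function on $\R^d$, and let $P'$ be given by the inequalities $g_F\geq0$. By (3), the inequalities tight at $p(v)$ are those of the $d$ facets through $v$. They are independent, since each is strict at just one neighbour of $v$, and these neighbours are distinct. Thus $p(v)$ is a simple vertex of $P'$, and its $d$ edges end at the points $p(w)$ with $w$ adjacent to $v$. The graph of a pointed polyhedron is connected, so $P'$ has no other vertices and no unbounded edges. It is a polytope with the vertex-facet incidences of $P$.
\end{proof}

\begin{rem}
Every polytope with the 2-skeleton of a cube is thus a projection of a combinatorial cube. Likewise, for $k\geq2$, the distinction made in \cite{MPP11} between prodsimplicial-neighbourly polytopes and projected ones disappears.
\end{rem}

For projections, the next bound is contained in the results of \cite{RS12}. We include a direct argument.

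\begin{prop}\label{pentagons}
If $Q$ contains the 2-skeleton of a product of $r\geq1$ pentagons, then $\dim Q\geq r+1$.
\end{prop}

\begin{proof}
Take $P'\subseteq\R^{2r}$ and $\pi$ from Theorem~\ref{lift}. The map $\pi$ keeps all vertices, since their images are distinct vertices of $Q$. Let $W$ be the kernel of its linear part. It is enough to show that $\dim W<r$.

Let $a_{i1},\ldots,a_{i5}$ be outer normals of the facets of $P'$ that belong to the $i$th factor. Let $m_i(w)$ be the median of the five numbers $\langle a_{ij},w\rangle$. This is an odd continuous function of $w$. If $\dim W\geq r$, the Borsuk--Ulam theorem gives a non-zero $w\in W$ with $m_1(w)=\cdots=m_r(w)$. We may assume that this value is at most zero.

Among any three sides of a pentagon, two are adjacent. Hence $P'$ has a vertex all of whose facet normals satisfy $\langle a,w\rangle\leq0$. Since this vertex is kept, a strictly positive combination of these normals is orthogonal to $w$. So all of them are orthogonal to $w$, although they form a basis.
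\end{proof}

\begin{cor}\label{lower}
Let $n\geq3$. A polytope with the 2-skeleton of $\mathbf{PA}_n$, of $KP_{n+1}$, or of the associahedron on $n+1$ letters has dimension at least $\lfloor n/3\rfloor+1$.
\end{cor}

\begin{proof}
The first two polytopes have the third as a face. Take a bracketing of $n+1$ letters in which $\lfloor n/3\rfloor$ products have four factors and the others have two. The corresponding face is a product of $\lfloor n/3\rfloor$ pentagons.
\end{proof}

\section{A tower construction}\label{towers}

We now describe the simplicial complexes to which the main theorem applies. A simple $d$-polytope \emph{realises} a complex $K$ when its facets are labelled by the vertices of $K$ so that a set of facets has a common point exactly when it is a simplex. A simplex $\sigma$ then corresponds to a face of dimension $d-|\sigma|$. A point realises $\{\emptyset\}$.

\begin{dfn}
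Let $u=u_1\ldots u_N$ be a word in the vertices of $K$. For $0\leq t\leq N$, put $s_t(v)=(v,i)$, where $i$ is the number of occurrences of $v$ in $u_1\ldots u_t$. The vertices of the complex $K[u]$ are these pairs, called the \emph{lifts} of $v$, and two \emph{poles} $\bot$ and $\top$. Its simplices are the sets
\begin{equation}\label{types}
s_t\sigma,\qquad s_{t-1}\sigma\cup s_t\sigma\quad(u_t\in\sigma),\qquad s_0\sigma\cup\{\bot\},\qquad s_N\sigma\cup\{\top\},
\end{equation}
where $\sigma\in K$. We call $s_t\sigma$ a \emph{section} and $s_{t-1}\sigma\cup s_t\sigma$ a \emph{slab} over $\sigma$.
\end{dfn}

For the empty word, $K[u]$ is the suspension of $K$. Appending the letter $u_t$ subdivides the edge $\{s_{t-1}(u_t),\top\}$ by the new vertex $s_t(u_t)$.

\begin{lem}\label{step}
Let $K$ be realised in $\R^j$ with outer facet normals $a_v$. For every real function $f$ on the vertices of $K$ and every $\eta>0$, the complex $K[u]$ is realised in $\R^{j+1}$ with outer normals
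\begin{equation}\label{normals}
a_{(v,i)}=(a_v,\,f(v)+i\eta),\qquad a_\bot=(0,-1),\qquad a_\top=(0,1).
\end{equation}
\end{lem}

\begin{proof}
Let the realisation of $K$ be given by $\langle a_v,x\rangle\leq b_v$. Since it is simple, for small $\varepsilon>0$ the inequalities
\[
\langle a_v,x\rangle+f(v)y\leq b_v,\qquad -\varepsilon\leq y\leq\varepsilon
\]
define a combinatorial prism over it. This prism realises the suspension. For $t=1,\ldots,N$, cut off the face corresponding to $\{s_{t-1}(u_t),\top\}$ by a sufficiently close hyperplane with normal $a_{s_{t-1}(u_t)}+\eta a_\top$. These truncations realise the required edge subdivisions.
\end{proof}

\begin{dfn}
A \emph{tower} is a sequence $K_0=\{\emptyset\},K_1,\ldots,K_d$ in which each $K_{j+1}$ is of the form $K_j[u]$. It is \emph{graded} when the vertices of each $K_j$ have \emph{colours} $c(v)\in\{1,\ldots,j\}$ such that
\begin{itemize}
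\item[(i)] the vertices of every simplex have distinct colours;
\item[(ii)] every lift of $v$ has colour $c(v)$ or $c(v)+1$.
\end{itemize}
We also call the last complex $K_d$ a (graded) tower.
\end{dfn}

By Lemma~\ref{step}, towers are realised by 2-truncated cubes in the sense of Buchstaber and Volodin, \cite{BV12}.

\begin{exm}\label{perm}
Let $A_j$ be the complex of chains of non-empty proper subsets of $\{0,\ldots,j\}$. It is realised by the $j$-dimensional permutohedron. Let $u$ list these subsets by non-increasing cardinality. The identifications
\[
(S,0)=S,\quad (S,1)=S\cup\{j+1\},\quad \bot=\{0,\ldots,j\},\quad \top=\{j+1\}
\]
give $A_j[u]=A_{j+1}$. Indeed, the maximal simplices over a maximal chain correspond to the positions at which $j+1$ can be inserted into a permutation. With $c(S)=|S|$, this tower is graded.
\end{exm}

\begin{exm}\label{products}
Empty words give graded towers realised by cubes. Every cycle of length at least four is a tower $K_2$, and it is graded when its length is even. The join of two graded towers is graded: continue the first tower with the words of the second, and place the colours of the second above those of the first. Thus products of even polygons realise graded towers.
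\end{exm}

\begin{exm}\label{assoc}
Let $T_j$ be the complex of non-crossing diagonals of a polygon with vertices $0,\ldots,j+2$. It is realised by the $j$-dimensional associahedron. Put $y=j+2$ and let $u$ be the word $\{1,y\}\ldots\{j,y\}$. Then $T_j[u]=T_{j+1}$, where the two lifts of $\{i,y\}$ are $\{i,y\}$ and $\{i,y+1\}$, while $\bot=\{0,y\}$ and $\top=\{j+1,y+1\}$. To see this, classify the triangulations by the third vertex of the triangle on the side $\{y,y+1\}$. Already $T_2$, a pentagon, is not graded.
\end{exm}

Let $\sd K$ be the barycentric subdivision of $K$, i.e.\ the complex of chains of its non-empty simplices. If $P$ realises $K$, then the \emph{omnitruncation} of $P$, obtained by truncating all its proper faces in order of increasing dimension, realises $\sd K$.

\begin{prop}\label{sd}
The barycentric subdivision of any tower is a graded tower.
\end{prop}

\begin{proof}
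Colour a simplex by its cardinality. It suffices to express $\sd(K[u])$ as $(\sd K)[u']$ so that condition (ii) holds. Let $U$ list the non-empty simplices of $K$ by non-decreasing cardinality, let $U_t$ be the subword of those containing $u_t$, and let a bar denote reversal. Put
\[
u'=U\,\overline{U}_1U_1\ldots\overline{U}_NU_N\,\overline{U}.
\]
The poles are $\{\bot\}$ and $\{\top\}$. The consecutive lifts of $\sigma$ are first $s_0\sigma\cup\{\bot\}$ and $s_0\sigma$, then $s_{t-1}\sigma\cup s_t\sigma$ and $s_t\sigma$ for each $t$ with $u_t\in\sigma$, and last $s_N\sigma\cup\{\top\}$. Each has $|\sigma|$ or $|\sigma|+1$ elements.

A maximal chain of $K[u]$ lies over a maximal chain of $K$. Consider its first member that is not a section. If this member is a single pole, the chain is a maximal simplex of $(\sd K)[u']$ containing that pole. Otherwise, it arises from the preceding member by adding $\bot$, by adding $s_t(u_t)$ to a section containing $s_{t-1}(u_t)$, by adding $s_{t-1}(u_t)$ to a section containing $s_t(u_t)$, or by adding $\top$. These four kinds of chains are exactly the maximal slabs produced by the letters of $U$, $\overline{U}_t$, $U_t$ and $\overline{U}$, respectively.
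\end{proof}

In particular, graded towers are realised by the permutohedra of type $B$, which are omnitruncated cubes, and by all iterated omnitruncations of permutohedra and associahedra. Corollary~\ref{lower} and Example~\ref{assoc} show that a tower alone does not force a bound on the dimension. This leaves the following question.

\begin{que}\label{q}
Does the $k$-skeleton of a polytope realising a graded tower always occur in a dimension that depends only on $k$?
\end{que}

Section~\ref{realisation} gives a positive answer, with the optimal dimension. Its combinatorial part is prepared in the next section.

\section{The even simplices of a graded tower}\label{even}

\subsection{Frames}

Fix a graded tower $K_0,\ldots,K_d$ with $d\geq2$, and an integer $m>d$. Take a set of auxiliary vertices, the \emph{frame}
\[
\Phi=\{\varphi_i\mid -m<i\leq m\}.
\]
Let $\widehat K_j$ be the join of $K_j$ with the full simplex on $\Phi$. In $\widehat K_j$, give $\varphi_i$ the colour $i$ if $i\leq0$, and the colour $i+j$ if $i>0$. Each maximal simplex then uses every colour from $1-m$ to $m+j$ once. If $K_{j+1}=K_j[u]$, then $\widehat K_{j+1}=\widehat K_j[u]$, where each frame vertex is identified with its only lift. Conditions (i) and (ii) still hold.

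\begin{dfn}
A simplex of $\widehat K_j$ is \emph{anchored} when it contains $\varphi_{1-m}$ and $\varphi_m$. It is \emph{even} when it is anchored and its colours, in increasing order, alternate in parity. It is $k$-\emph{even} when it is even and misses exactly $2k$ colours.
\end{dfn}

Thus the colours missed by a $k$-even simplex form $k$ disjoint pairs of consecutive integers. We use this notion only for $2k<m$.

\begin{lem}\label{cover}
Let $2k<m$, let $\rho\in K_d$ have at least $d-k$ vertices, and let $v\in\rho$. For some $k'\leq k$ there is a $k'$-even simplex $\tau$ with $v\in\tau\subseteq\rho\cup\Phi$.
\end{lem}

\begin{proof}
Start at $v$ and pass through $\rho\cup\Phi$ in the order of increasing colours. Retain a vertex exactly when its colour differs in parity from that of the last retained vertex. Do the same from $v$ in decreasing order. The colour immediately before a discarded vertex, in the direction of the passage, is missing from $\rho\cup\Phi$. Hence at most $k$ vertices are discarded, and the only frame vertices that can be among them are $\varphi_0$ and $\varphi_1$. The retained vertices form the required simplex.
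\end{proof}

\subsection{Ranks}

For the rest of this section, fix $j<d$ and write $\widehat K_{j+1}=\widehat K_j[u]$, with $u=u_1\ldots u_N$. We denote colours in $\widehat K_j$ by $c$ and colours in $\widehat K_{j+1}$ by $c'$. A lift $w$ of $v$ is \emph{raised} when $c'(w)=c(v)+1$. Consecutive lifts are adjacent, so exactly one of any two consecutive lifts is raised.

\begin{lem}\label{threshold}
For every section $s_t\sigma$ there is $\theta\in\{0,\ldots,j\}$ such that, for $v\in\sigma$, the lift $s_t(v)$ is raised exactly when $c(v)>\theta$. For $t=0$ one may take $\theta=c'(\bot)-1$, and for $t=N$ one may take $\theta=c'(\top)-1$.
\end{lem}

\begin{proof}
We may assume that $\sigma$ is maximal. If the vertex of colour $i$ is raised, then so is the vertex of colour $i+1$, by (i). The vertex $\varphi_0$ is not raised, while $\varphi_1$ is. This gives $\theta$. The only colour missing from the section is $\theta+1$, so a pole joined to the section has this colour.
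\end{proof}

\begin{rem}\label{slab}
Suppose that $u_t\in\sigma$. The lift of $u_t$ is raised in exactly one of $s_{t-1}\sigma$ and $s_t\sigma$, and these sections agree elsewhere. By Lemma~\ref{threshold}, in both sections the vertices with $c(v)<c(u_t)$ are not raised, and those with $c(v)>c(u_t)$ are raised.
\end{rem}

For a section over an anchored simplex $\sigma$, let $l$ be the greatest colour in $\sigma$ whose lift is not raised, and let $h$ be the least colour in $\sigma$ whose lift is raised. These are consecutive among the colours of $\sigma$, and $l\leq\theta<h$. In the section they become $l$ and $h+1$. All other differences between consecutive colours are unchanged.

Define the \emph{rank} of a vertex of $\widehat K_{j+1}$ by
\[
\rk s_0(v)=-\bigl|c(v)-c'(\bot)+\tfrac23\bigr|,\qquad
\rk s_t(u_t)=t,\qquad \rk\bot=\rk\top=N+1.
\]
The vertices of any simplex have distinct ranks. The \emph{sign} of a non-empty simplex is $(-1)^{c'(w)}$, where $w$ is its vertex of greatest rank.

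\begin{lem}\label{sign}
A section over an even simplex has sign $(-1)^l=(-1)^{h+1}$.
\end{lem}

\begin{proof}
The two numbers are equal because $h-l$ is odd. It suffices to show that the vertex $w$ of greatest rank is the lift of a vertex of colour $l$ or $h$. If $\rk w=t\geq1$, then the section is $s_t\sigma$ with $u_t\in\sigma$, and Remark~\ref{slab} applies. Otherwise the section is $s_0\sigma$. Then $w$ lifts the vertex whose colour is nearest to $c'(\bot)-\frac23$, and this number lies between $l$ and $h$.
\end{proof}

\subsection{Decomposition}

A $k$-\emph{witness} is a simplex of $\widehat K_{j+1}$ of the form $s_t\sigma$, $s_0\sigma\cup\{\bot\}$ or $s_N\sigma\cup\{\top\}$, where $\sigma$ is $k$-even.

\begin{prop}\label{union}
Every $k$-even simplex $\tau$ of $\widehat K_{j+1}$ is the union of two $k$-witnesses of opposite signs.
\end{prop}

\begin{proof}
The simplex $\tau$ has one of the forms \eqref{types}, with $\sigma$ anchored.

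\vspace{1ex}

(1) Let $\tau$ consist of a section over $\sigma$ and a pole. By Lemma~\ref{threshold}, the colour of the pole lies between $l$ and $h+1$. These three colours alternate in parity, so $h-l$ is odd. Thus $\sigma$ is even, and it misses as many colours as $\tau$. Both $\tau$ and the section are $k$-witnesses. The section has sign $(-1)^l$. The sign of $\tau$ is determined by the pole, and is opposite.

\vspace{1ex}

(2) Let $\tau=s_{t-1}\sigma\cup s_t\sigma$ with $u_t\in\sigma$. By Remark~\ref{slab}, the colours of $\tau$ arise from those of $\sigma$ by replacing $c(u_t)$ with $c(u_t),c(u_t)+1$ and increasing all higher colours by one. Hence $\sigma$ is $k$-even. In one of the two sections $l=c(u_t)$, and in the other $h=c(u_t)$. Their signs are opposite by Lemma~\ref{sign}.

\vspace{1ex}

(3) Let $\tau=s_t\sigma$. Then $\sigma$ misses $2k-1$ colours. The difference $h-l$ is even, and all other differences between its consecutive colours are odd. We have $h-l\leq2k$ and $l\leq\theta<h$ with $0\leq\theta\leq j$, so
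\[
l\geq1-2k>1-m\qquad\text{and}\qquad h\leq j+2k<j+m.
\]
Let $\sigma_1$ and $\sigma_2$ be obtained from $\sigma$ by deleting the vertex of colour $h$ and the vertex of colour $l$, respectively. By these inequalities, both are anchored. Each deletion merges the even difference with an odd one, so both are $k$-even. The section $s_t\sigma_1$ has the same $l$ as $\tau$, and the section $s_t\sigma_2$ has the same $h$. By Lemma~\ref{sign}, their signs are $(-1)^l$ and $(-1)^{h+1}$, which are opposite. Their union is $\tau$.
\end{proof}

\section{Neighbourly permutohedra}\label{realisation}

We can now answer Question~\ref{q}.

\begin{thm}\label{main}
Every graded tower $K_d$ is realised by a simple polytope $P\subseteq\R^d$ with the following property. Whenever $2\leq 2k+2\leq e\leq d$, the projection to the first $e$ coordinates keeps all faces of $P$ of dimension at most $k$. Its image is an $e$-polytope with the same $k$-skeleton as $P$.
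\end{thm}

We assume that $d\geq2$ and use the notation of Section~\ref{even}. Suppose that a vector $a_v\in\R^j$ is assigned to every vertex of $\widehat K_j$, the frame included. A $k$-\emph{dependence} is a family $\lambda=(\lambda_v)$ of non-negative numbers such that
\[
\sum_v\lambda_va_v=0\qquad\text{and}\qquad \lambda_{\varphi_i}=g(i)\quad(-m<i\leq m)
\]
for some polynomial $g$ of degree at most $2k+1$. The $k$-dependences form a convex cone, which grows with $k$. For a function $f$ on the vertices, we write $f(\lambda)=\sum_v\lambda_vf(v)$.

\begin{prop}\label{induction}
For every $j\leq d$ there are vectors $a_v\in\R^j$ and numbers $f(v)$, indexed by the vertices of $\widehat K_j$, such that
\begin{itemize}
\item[(a)] the vectors $a_v$ with $v\notin\Phi$ are outer facet normals of a realisation of $K_j$;
\item[(b)] for $2k<m$, every $k$-even simplex is the common support of two $k$-dependences $\lambda^+$ and $\lambda^-$ with $f(\lambda^+)>0>f(\lambda^-)$.
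\end{itemize}
\end{prop}

\begin{proof}
For (b), it is enough to find two $k$-dependences on which $f$ has opposite signs and whose supports have the given simplex as their \emph{union}. One then adds to each a small positive multiple of the other.

We proceed by induction on $j$. For $j=0$ all vectors are zero. Put $f(\varphi_m)=1$, $f(\varphi_{1-m})=-1$, and $f=0$ elsewhere. If a $k$-even simplex misses the pairs $\{i_r,i_r+1\}$, where $1\leq r\leq k$, let
\[
g(x)=\prod_{r=1}^k(x-i_r)(x-i_r-1).
\]
This polynomial vanishes at the missing colours and is positive at all other integers. The polynomials $(x+m-1)g(x)$ and $(m-x)g(x)$ give the two dependences.

Assume the assertion for $j<d$, and fix $\lambda^+$ and $\lambda^-$ for each simplex in (b). Define the new vectors by \eqref{normals}, for frame vertices too. Then (a) follows from Lemma~\ref{step}. Let $f_t(v)$ be the last coordinate of $a_{s_t(v)}$. Choose $\eta>0$ so small that
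\[
f_t(\lambda^+)>0>f_t(\lambda^-)
\]
for all $t$ and all the finitely many pairs just fixed.

We claim that every $k$-witness is the support of a $k$-dependence. Let $\sigma$ be $k$-even, with its pair $\lambda^+,\lambda^-$. Some convex combination $\mu$ of this pair satisfies $f_t(\mu)=0$. Assigning the coefficient $\mu_v$ to $s_t(v)$ gives a $k$-dependence with support $s_t\sigma$. For $s_0\sigma\cup\{\bot\}$, transfer $\lambda^+$ to $s_0\sigma$ and give $\bot$ the coefficient $f_0(\lambda^+)$. For $s_N\sigma\cup\{\top\}$, transfer $\lambda^-$ to $s_N\sigma$ and give $\top$ the coefficient $-f_N(\lambda^-)$. In each case the frame coefficients are still values of a polynomial of degree at most $2k+1$. This proves the claim.

Fix one such dependence for every witness, and define the new function by
\begin{equation}\label{heights}
f'(w)=(-1)^{c'(w)}R^{\rk w}.
\end{equation}
The fixed dependences do not involve $R$. For sufficiently large $R$, the value of $f'$ on each of them is dominated by the vertex of greatest rank, and so has the sign of the witness. Proposition~\ref{union} now gives (b) for $\widehat K_{j+1}$.
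\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $P$ be the realisation given by Proposition~\ref{induction} for $j=d$. For $2k+2\leq d$, let $L_k\subseteq\R^d$ be spanned by the vectors
\[
\sum_{-m<i\leq m}i^r a_{\varphi_i},\qquad 0\leq r\leq2k+1.
\]
These subspaces are nested, and $\dim L_k\leq2k+2$.

Let $F$ be a face of $P$ of dimension at most $k$, and let $\rho\in K_d$ be its simplex. For each $v\in\rho$, Lemma~\ref{cover} and Proposition~\ref{induction} give a $k$-dependence that is supported in $\rho\cup\Phi$ and is positive at $v$. The sum $\lambda$ of these dependences is positive on all of $\rho$, and
\[
y=\sum_{v\in\rho}\lambda_va_v=-\sum_i\lambda_{\varphi_i}a_{\varphi_i}\in L_k.
\]
The vector $y$ is a strictly positive combination of the normals of the facets through $F$. Hence $\langle y,\cdot\rangle$ attains its maximum on $P$ exactly on $F$.

Choose a basis $y_1,\ldots,y_d$ of $\R^d$ such that each $L_k$ is spanned by an initial segment, and take the functions $\langle y_i,\cdot\rangle$ as new coordinates. For $e\geq2k+2$, the function $\langle y,\cdot\rangle$ depends only on the first $e$ coordinates, so $F$ is kept. The last assertion follows from Lemma~\ref{keep}.
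\end{proof}

\begin{cor}\label{range}
Let $P$ be a $d$-polytope that realises a graded tower, for example a permutohedron of type $A$ or $B$, or an iterated omnitruncation of one. Let $k\geq1$ and $2k+2\leq d$. An $e$-polytope with the $k$-skeleton of $P$ exists if and only if
\[
2k+2\leq e\leq d.
\]
\end{cor}

\begin{proof}
Existence is Theorem~\ref{main}. The graph of $P$ is $d$-regular, which forces $e\leq d$. By Gr\"unbaum's refinement theorem, the $k$-skeleton of a polytope of dimension at least $2k+2$ contains a subdivision of the $k$-skeleton of the $(2k+2)$-simplex. By the van Kampen--Flores theorem, the latter does not embed in the sphere $S^{2k}$ (see \cite[\S\S11.1--11.3]{G03}). Hence $e\geq2k+2$.
\end{proof}

For $k=0$, Theorem~\ref{main} gives an $n$-dimensional permutohedron whose projection to a plane is a polygon with $(n+1)!$ vertices. For $k=1$ and $k=2$, the same realisation gives its graph in dimension four and its 2-skeleton in dimension six.

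\begin{rem}
The complex $\sd A_n$ is realised by the nested permutohedron of Castillo and Liu, \cite{CL22}. Its vertices are the permuted products of $n+1$ letters, together with an order in which the $n$ multiplications are performed. An edge either exchanges two consecutive multiplications in this order, or exchanges the two letters next to the last multiplication. In the notation of \cite{BIP}, an edge of the first kind is an identity or an $\alpha$-term, and an edge of the second kind is a $\sigma$-term.

Remembering only the bracketing, as in Tonks' projection, \cite{T97}, contracts this graph onto the graph of $\mathbf{PA}_n$ and takes each 2-face into a face of dimension at most two. By Theorem~\ref{main} and Lemma~\ref{keep}, for $n\geq4$ there is a 4-polytope with the graph of the nested permutohedron, whose 2-faces are among the original ones. So the topological argument for Mac Lane's coherence can be carried out on a 4-polytope, for any number of letters, once an object may label several vertices.
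\end{rem}

We finish with an upper bound that complements Corollary~\ref{lower}. Its case $k=2$, $d=n-1$ gives the bound $3n/4+4$ mentioned in the introduction.

\begin{prop}
If $k\geq1$ and $(3d+6k+2)/4\leq e\leq d$, then there is an $e$-polytope with the $k$-skeleton of the $d$-dimensional associahedron.
\end{prop}

\begin{proof}
Assume that $e<d$, and consider the tower of Example~\ref{assoc}. Put $b=\lfloor(e+3)/3\rfloor$, so that $d-e\leq b-2k-1$. In the polygon of $T_e$, mark the sides $I_i=\{3i,3i+1\}$ for $0\leq i<b$. We label some of the diagonals. A diagonal from $I_i$ to a vertex on no marked side gets the label $i$. A diagonal between $I_i$ and $I_{i'}$, where $i<i'$, gets the label $i$ if its ends are congruent modulo $3$, and the label $i'$ otherwise. In every triangulation, the triangle on $I_i$ has a side labelled $i$. Hence a simplex of $T_e$ with at least $e-k$ vertices has at least $b-k$ different labels.

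Choose $z_0,\ldots,z_{b-1}\in\R^{d-e}$ so that any $b-k$ of them positively span this space. Such vectors are obtained by projecting the Gale transform of a cyclic $2k$-polytope with $b$ vertices (see \cite[\S\S4.7, 5.4]{G03}). Start with any realisation of $T_e$ and apply Lemma~\ref{step} a total of $d-e$ times. At the $r$th application, let $f(w)$ be the $r$th coordinate of $z_i$ if $w$ is a diagonal of $T_e$ labelled $i$ or an iterated lift of one, and let $f(w)=0$ otherwise.

By \eqref{types}, a simplex $\rho$ of $T_d$ with at least $d-k$ vertices lies over a simplex of $T_e$ with at least $e-k$ vertices. Positive spanning is an open condition. Hence, for sufficiently small $\eta$, the last $d-e$ coordinates of the normals $a_w$, $w\in\rho$, positively span $\R^{d-e}$ for every such $\rho$. Some strictly positive combination of these normals then lies in $\R^e\times\{0\}$. So the projection to the first $e$ coordinates keeps the face of $\rho$, and Lemma~\ref{keep} applies.
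\end{proof}

\end{document}
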